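\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\let\Pr\relax
\DeclareMathOperator{\Pr}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
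\newcommand{\cX}{\mathcal{X}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\eqd}{\overset{\mathrm{d}}{=}}
\newcommand{\tod}{\overset{\mathrm{d}}{\to}}

\title{A short proof of the limit theorem for the total edge-length\\ of random directional nearest-neighbour graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Join each point of a Poisson process on the unit square to its nearest neighbour in a fixed cone of directions. Georgiou, Tawhari and Wade, extending work of Penrose and Wade, showed that at high intensity the centred total edge length converges in law to a Gaussian variable plus one independent non-Gaussian term for each boundary ray of the cone that is parallel to a side of the square. We give a short, self-contained proof that treats all cones together. We sort the edges by length rather than by location. One variance bound, which rests on the area of a triangle, shows that edges of intermediate length are negligible. The short edges then reduce to a sum of independent variables, and the long edges to an orthogonal series on the binary tree.
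\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

The nearest-neighbour graph is a basic example in the limit theory of random spatial graphs. On a dense Poisson sample in the unit square its edges are all short, and its total length obeys a central limit theorem~\cite{bb,ab}. Motivated by communication and drainage networks, Bhatt and Roy~\cite{br} proposed the \emph{minimal directed spanning forest} (MDSF), in which each point looks for its neighbour only in a prescribed cone. If a boundary ray of the cone is parallel to a side of the square, then edges of macroscopic length can occur, and the limit is no longer Gaussian. Penrose and Wade found the limit for an axis-parallel quadrant~\cite{pw06} and half-plane~\cite{pw10}. The result for general cones was conjectured in~\cite{wade}, studied in~\cite{tawhari}, and established by Georgiou, Tawhari and Wade~\cite{gtw}.

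Our purpose is to give a simpler proof of that result. The proofs in~\cite{pw06,gtw} divide the \emph{square} into regions adapted to the cone. We divide the \emph{edges} according to their length, and use two observations. First, once edges longer than $a$ are discarded, the contribution of a point is determined within distance $a$ of it, so no random radius of dependence is needed. Second, a point at distance $h$ from the boundary can have an edge longer than $r$ only if a certain triangle, of area proportional to $r\min\{r,h\}$, is empty. This holds for every cone, and it shows that the fluctuations come from two length scales only: the typical spacing of the points, and the size of the square.

\subsection{Minimal directed spanning forest}

Fix $\theta\in[0,2\pi)$ and $\phi\in(0,\pi)$. Let $\cC$ be the closed convex cone, with apex at the origin, formed by the rays whose angle anticlockwise from the upward vertical lies in $[\theta,\theta+\phi]$.

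\begin{definition}[Edge lengths]
For $\bx\in\R^2$ and finite $\cX\subset\R^2$, put
\[
D(\bx,\cX):=\min\{\|\by-\bx\| : \by\in\cX\cap(\bx+\cC),\ \by\neq\bx\},
\]
with $D(\bx,\cX):=0$ if there is no such $\by$. The MDSF on $\cX$ joins each $\bx\in\cX$ to a minimizing $\by$, when one exists. Its total length is $\sum_{\bx\in\cX}D(\bx,\cX)$.
\end{definition}

\begin{definition}[Alignment]
Let $k\in\{0,1,2\}$ be the number of the angles $\theta$, $\theta+\phi$ that lie in $\frac{\pi}{2}\Z$. In the terminology of~\cite{gtw}, the cone is \emph{unaligned}, \emph{singly-aligned} or \emph{doubly-aligned} when $k=0$, $1$ or $2$, respectively.
\end{definition}

\subsection{Main result}

Let $\cP=\cP_\lambda$ be a Poisson process of intensity $\lambda$ on $W:=[0,1]^2$, and let $L_\lambda$ be the total length of the MDSF on $\cP$. A tilde denotes centring: $\widetilde X:=X-\Exp X$. Set
\[
f(u):=u+u\log u+(1-u)\log(1-u),\qquad 0<u<1,
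\]
and let $\cQ$ be the unique law with mean zero and finite variance that solves
\begin{equation}\label{eq:fixed}
Q\eqd UQ'+(1-U)Q''+f(U),
\end{equation}
where $Q,Q',Q''\sim\cQ$, $U$ is uniform on $(0,1)$, and $U,Q',Q''$ are independent. Existence and uniqueness are known from~\cite{rosler92}, and $\cQ$ is not Gaussian~\cite{pw06}; these facts are also proved in Section~\ref{sec:dlf}. The following is Theorem~1.6 of~\cite{gtw}, whose case $k=2$ is due to~\cite{pw06}.

\begin{theorem}\label{thm:main}
There is a constant $s_\phi\in(0,\infty)$, depending only on $\phi$, such that
\[
\tL_\lambda\tod s_\phi Z+\sum_{j=1}^k Q_j,\qquad\text{as }\lambda\to\infty,
\]
where $Z$ is standard normal, $Q_1,Q_2\sim\cQ$, and $Z,Q_1,Q_2$ are independent.
\end{theorem}

The proof also gives the explicit bound $s_\phi^2\ge\pi/(8\phi)$.

\subsection{Discussion}

\paragraph{Earlier proofs.}
The argument of~\cite{gtw} distinguishes five cone geometries, applies the stabilization theorems of~\cite{penrose} in the bulk, uses separate boundary couplings for acute and obtuse cones, and estimates an intermediate strip. It takes from~\cite{pw06} both the one-dimensional limit theorem and the whole of the case $k=2$. We use none of these results. Besides textbook facts about weak convergence, we need only Lyapunov's central limit theorem and the Mecke formula~\eqref{eq:mecke}.

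\paragraph{Sources of the ideas.}
The comparison of the boundary edges with a \emph{directed linear forest} is due to Penrose and Wade~\cite{pw06}. So is the fact that the rooted and unrooted versions of that forest have the same limit law, which lies behind the marking rule in Section~\ref{sec:dlf}. The series for $\cQ$ is modelled on R\"osler's series for the Quicksort limit~\cite{rosler91} (see also~\cite{bf}), and fragmentations stopped at a size threshold are studied in~\cite{jn}. Tail bounds from empty regions and the variance formula~\eqref{eq:var} are standard; see~\cite{gtw,penrose}. The central limit argument is Bernstein's method of blocks, and our lower bound on $s_\phi$ is a case of the first-chaos variance bound~\cite{lp11}. What we add is the decomposition by length and the uniform estimate, Theorem~\ref{thm:mid}, which allows these tools to be used in their simplest forms.

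\paragraph{Other settings.}
We do not treat the questions raised in~\cite{gtw} about general convex domains, reflex cones and higher dimensions. Lemma~\ref{lem:triangle} uses only the convexity of $W$, and may be of use for the first of them.

\subsection{Outline of the paper}

Section~\ref{sec:partition} proves the variance bound for edges of intermediate length. Section~\ref{sec:short} obtains the Gaussian term from the short edges, and Section~\ref{sec:long} obtains the terms $Q_j$ from the long edges. Section~\ref{sec:proof} combines the three parts.

\section{Partitioning the edges: short, intermediate, and long}\label{sec:partition}

\subsection{Introduction}

We write $|A|$ for area and $B_r(\bx)$ for the closed disc of radius $r$ about $\bx$. For a side $\Gamma$ of $W$, let $h_\Gamma(\bx)$ be the distance from $\bx\in W$ to $\Gamma$, and let $h:=\min_\Gamma h_\Gamma$. The letter $C$ denotes a finite constant that depends only on $\phi$ and may change from line to line.

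\begin{definition}[Partial lengths]
For an interval $I\subseteq(0,\infty)$ and a Borel set $A\subseteq W$, put
\[
\xi_I(\bx,\cX):=D(\bx,\cX)\ind{D(\bx,\cX)\in I},\qquad L(I,A):=\sum_{\bx\in\cP\cap A}\xi_I(\bx,\cP).
\]
We abbreviate $L((a,b],W)$ to $L(a,b]$, and similarly for other intervals.
\end{definition}

These sums are at most $\sqrt2\,\#\cP$, so all their moments are finite. The aim of this section is the following bound.

\begin{theorem}\label{thm:mid}
For all $\lambda>0$ and $0<a<b<\infty$,
\[
\Var L(a,b]\le C\Bigl(\frac{1}{\lambda a^2}+b\Bigr).
\]
\end{theorem}

\subsection{Locality and empty triangles}

The Mecke formula~\cite[Theorem~4.4]{lp17} states that, for measurable $\psi\ge0$,
\begin{equation}\label{eq:mecke}
\Exp\sum\psi(\bx_1,\dots,\bx_m,\cP)=\lambda^m\int_{W^m}\Exp\psi\bigl(\bx_1,\dots,\bx_m,\cP\cup\{\bx_1,\dots,\bx_m\}\bigr)\ud\bx_1\cdots\ud\bx_m,
\end{equation}
where the sum is over ordered $m$-tuples of distinct points of $\cP$. We use it for $m=1,2$.

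\begin{lemma}[Locality]\label{lem:local}
Let $I\subseteq(0,a]$ and $\xi=\xi_I$. Then $\xi(\bx,\cX)$ is determined by $\bx$ and $\cX\cap B_a(\bx)$. Moreover,
\begin{equation}\label{eq:var}
\Var L(I,A)=\int_A\Bigl(\lambda\Exp[\xi(\bx,\cP)^2]+\lambda^2\int_{A\cap B_{2a}(\bx)}g(\bx,\by)\ud\by\Bigr)\ud\bx,
\end{equation}
where $g(\bx,\by):=\Exp[\xi(\bx,\cP\cup\{\by\})\,\xi(\by,\cP\cup\{\bx\})]-\Exp[\xi(\bx,\cP)]\Exp[\xi(\by,\cP)]$.
\end{lemma}

\begin{proof}
If $\cX\setminus\{\bx\}$ meets $(\bx+\cC)\cap B_a(\bx)$, then the points there determine $D(\bx,\cX)$. If not, then $D(\bx,\cX)$ is either $0$ or larger than $a$, and in both cases $\xi(\bx,\cX)=0$. This proves the first claim. Expanding $L(I,A)^2$ and using~\eqref{eq:mecke} gives~\eqref{eq:var} with the inner integral taken over all of $A$. When $\|\bx-\by\|>2a$ the discs $B_a(\bx)$ and $B_a(\by)$ are disjoint, so $g(\bx,\by)=0$ by independence.
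\end{proof}

\begin{lemma}[Empty triangle]\label{lem:triangle}
Let $c:=\frac14\sin(\phi/2)$ and $q_r(\bx):=\exp(-c\lambda r\min\{r,h(\bx)\})$. For all $\bx,\by\in W$ and $r>0$,
\[
\Pr\bigl(D(\bx,\cP\cup\{\by\})>r\bigr)\le q_r(\bx)^2 .
\]
Taking $\by=\bx$ gives the same bound for $\Pr(D(\bx,\cP)>r)$.
\end{lemma}

\begin{proof}
If $(\bx+\cC)\cap W\subseteq B_r(\bx)$, the probability is zero. Otherwise, by convexity, the set $\Sigma:=(\bx+\cC)\cap W\cap B_r(\bx)$ contains $\bx+r\be$ for some unit vector $\be\in\cC$. At least one of the two unit vectors at angle $\phi/2$ to $\be$ lies in $\cC$; call it $\be'$. With $\rho:=\min\{r,h(\bx)\}$ we have $\bx+\rho\be'\in\Sigma$. Hence the convex set $\Sigma$ contains the triangle with vertices $\bx$, $\bx+r\be$, $\bx+\rho\be'$, whose area is $2cr\rho$. The event in question requires $\cP$ to avoid $\Sigma\setminus\{\bx\}$, which has probability at most $\re^{-2c\lambda r\rho}$.
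\end{proof}

\subsection{Proof of the variance bound}

\begin{proof}[Proof of Theorem~\ref{thm:mid}]
First take $I\subseteq(r,2r]$, and write $q=q_r$. Lemma~\ref{lem:triangle} and the Cauchy--Schwarz inequality give $\Exp[\xi_I(\bx,\cP)^2]\le4r^2q(\bx)$ and $g(\bx,\by)\le4r^2q(\bx)q(\by)$. So, by~\eqref{eq:var},
\[
\Var L(I,W)\le4r^2\lambda\int_Wq(\bx)\Bigl(1+\lambda\int_{W\cap B_{4r}(\bx)}q(\by)\ud\by\Bigr)\ud\bx .
\]
Now $q\le\re^{-c\lambda r^2}+\sum_\Gamma\re^{-c\lambda rh_\Gamma}$. Integrate the term for $\Gamma$ first in the direction normal to $\Gamma$, and note that a disc of radius $4r$ has width $8r$. This gives
\[
\lambda\int_Wq\le\lambda\re^{-c\lambda r^2}+\frac4{cr},\qquad
\lambda\int_{W\cap B_{4r}(\bx)}q\le16\pi\lambda r^2\re^{-c\lambda r^2}+\frac{32}{c}\le C .
\]
Since $t\re^{-ct}\le C/t$ for $t>0$, we conclude that
\[
\Var L(I,W)\le C\bigl(\lambda r^2\re^{-c\lambda r^2}+r\bigr)\le C\Bigl(\frac1{\lambda r^2}+r\Bigr).
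\]
Finally, cut $(a,b]$ at the points $2^ja$. By the triangle inequality in $L^2$,
\[
\sqrt{\Var L(a,b]}\le C\sum_{j\ge0:\ 2^ja<b}\Bigl(\frac{1}{2^ja\sqrt\lambda}+\sqrt{2^ja}\Bigr)\le C\Bigl(\frac1{a\sqrt\lambda}+\sqrt b\Bigr).\qedhere
\]
\end{proof}

\section{Gaussian limits from short edges}\label{sec:short}

\subsection{Introduction}

Edges of length at most $K\lambda^{-1/2}$ have a fixed range of dependence on the natural scale of the process. We show that their total length is close to a sum of independent variables that ignores the points nearest the boundary.

\begin{theorem}\label{thm:short}
For $K>1$, put $a:=K\lambda^{-1/2}$. There are constants $\sigma_K\ge0$, depending only on $K$ and $\phi$, with the following properties.
\begin{enumerate}[(i)]
\item For each fixed $K$ there are random variables $G_\lambda$, determined by $\cP\cap\{h\ge a\}$, such that $\tL(0,a]-G_\lambda\to0$ in $L^2$ and $G_\lambda\tod\sigma_KZ$, as $\lambda\to\infty$.
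\item As $K\to\infty$, $\sigma_K$ converges to a finite limit $s_\phi\ge\sqrt{\pi/(8\phi)}$.
\end{enumerate}
\end{theorem}

\subsection{Independent blocks and variance asymptotics}

\begin{proof}[Proof of Theorem~\ref{thm:short}(i)]
Take $I=(0,a]$. Since $0\le\xi_I\le a$ and $|g|\le a^2$, the outer integrand in~\eqref{eq:var} is at most $K^2+4\pi K^4$ in absolute value, whatever the set $A$.

When $A=W$ and $h(\bx)>3a$, this integrand involves only the process in the disc $B_{3a}(\bx)\subset W$. Translate $\bx$ to the origin, dilate by $\sqrt\lambda$ and rotate by $-\theta$. The integrand becomes the same expression for a unit-intensity process on a disc of radius $3K$, with $a=K$ and $\theta=0$. It therefore equals a constant that depends only on $K$ and $\phi$. Since $|\{h\le3a\}|\to0$, the variance of $L(0,a]$ converges to this constant, which is thus non-negative. We call it $\sigma_K^2$:
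\begin{equation}\label{eq:sigma}
\lim_{\lambda\to\infty}\Var L(0,a]=\sigma_K^2 .
\end{equation}

Divide $W$ into $n^2$ equal squares, where $n:=\lceil\lambda^{2/5}\rceil$. Then $an\to0$, so for large $\lambda$ we can take in the $j$th square the concentric square $A_j$ of side $1/n-4a$. Put
\[
A:=\bigcup_jA_j,\qquad Y_j:=L(I,A_j),\qquad G_\lambda:=\sum_j\widetilde Y_j=\tL(I,A).
\]
The $a$-neighbourhoods of the $A_j$ are disjoint and lie in $\{h\ge a\}$. By Lemma~\ref{lem:local}, the $Y_j$ are independent and are determined by $\cP\cap\{h\ge a\}$. As $|A|=(1-4an)^2\to1$,
\[
\Exp\bigl[(\tL(0,a]-G_\lambda)^2\bigr]=\Var L(I,W\setminus A)\le(K^2+4\pi K^4)\,|W\setminus A|\to0 .
\]
Hence $\Var G_\lambda\to\sigma_K^2$. Each $Y_j$ is at most $a$ times a Poisson variable of mean at most $\lambda^{1/5}$, so
\[
\sum_j\Exp|\widetilde Y_j|^3=O(n^2a^3\lambda^{3/5})=O(\lambda^{-1/10}).
\]
Lyapunov's theorem (or Chebyshev's inequality, if $\sigma_K=0$) gives $G_\lambda\tod\sigma_KZ$.
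\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}(ii)]
For $K'>K$, \eqref{eq:sigma} and Theorem~\ref{thm:mid} give
\[
|\sigma_{K'}-\sigma_K|^2\le\limsup_{\lambda\to\infty}\Var L(K\lambda^{-1/2},K'\lambda^{-1/2}]\le C/K^2 .
\]
So $\sigma_K$ has a finite limit $s_\phi$, which depends only on $\phi$.

For the lower bound we compute the covariance of $G_\lambda$ with $N:=\#\cP$. Almost surely, $L(I,A)$ is the sum of $r=\|\by-\bx\|$ over the pairs of distinct points $\bx\in\cP\cap A$, $\by\in\cP\cap(\bx+\cC)\cap B_a(\bx)$ for which $\cP$ avoids the sector $\{\bz\in\bx+\cC:0<\|\bz-\bx\|<r\}$. This sector lies in $W$, so it is empty with probability $\re^{-t}$, where $t=\lambda\phi r^2/2$. Given that it is empty, the expected size of $\cP\cup\{\bx,\by\}$ is $\lambda-t+2$. By~\eqref{eq:mecke} and polar coordinates,
\begin{align*}
\Cov(G_\lambda,N)=\Exp[L(I,A)(N-\lambda)]
&=\lambda^2|A|\int_0^ar\,(2-t)\re^{-t}\,\phi r\ud r\\
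&=|A|\sqrt{2\lambda/\phi}\int_0^{\phi K^2/2}\sqrt t\,(2-t)\re^{-t}\ud t .
\end{align*}
The left side is at most $\sqrt{\lambda\Var G_\lambda}$. Divide by $\sqrt\lambda$, and let $\lambda\to\infty$ and then $K\to\infty$, to get
\[
s_\phi\ge\sqrt{2/\phi}\int_0^\infty\sqrt t\,(2-t)\re^{-t}\ud t=\sqrt{2/\phi}\cdot\frac{\sqrt\pi}{4}=\sqrt{\frac{\pi}{8\phi}}.\qedhere
\]
\end{proof}

\section{Boundary effects from long edges}\label{sec:long}

\subsection{Introduction}

Edges longer than a fixed $\eps$ turn out to run along $k$ of the four sides, where they follow the one-dimensional model of~\cite{pw06}.

\begin{definition}[Directed linear forest]\label{def:dlf}
For a sequence $U_1,U_2,\dots$ in $(0,1)$, let
\[
H_i:=U_i-\max\{U_j:j<i,\ U_j<U_i\},
\]
with $H_i:=0$ if there is no such $j$. When the $U_i$ are independent and uniform, and $\eps\in(0,1)$, put $F_\eps:=\sum_{i\ge1}H_i\ind{H_i>\eps}$.
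\end{definition}

\begin{theorem}\label{thm:long}
\begin{enumerate}[(i)]
\item Each $F_\eps$ is square-integrable, and $\tF_\eps$ converges in $L^2$, as $\eps\downarrow0$, to a random variable with law $\cQ$.
\item Fix $\eps\in(0,1)$ and put $w:=\lambda^{-9/10}$. On an enlarged probability space there are random variables $X_\lambda$, independent of $\cP\cap\{h>w\}$, such that, as $\lambda\to\infty$,
\[
\tL(\eps,\infty)-X_\lambda\to0\ \text{ in probability},\qquad X_\lambda\tod\sum_{j=1}^k\tF_\eps^{(j)},
\]
where the $F_\eps^{(j)}$ are independent copies of $F_\eps$.
\end{enumerate}
\end{theorem}

\subsection{Directed linear forest}\label{sec:dlf}

\begin{proof}[Proof of Theorem~\ref{thm:long}(i)]
The point $U_i$ falls in one of the gaps into which $U_1,\dots,U_{i-1}$ divide $(0,1)$, and cuts it in two. \emph{Mark} the left piece, unless the gap has $0$ as an endpoint, in which case mark the right piece. In the first case the marked piece has length $H_i$. In the second case $U_i$ is a record minimum and $H_i=0$. The marked pieces of this second kind are the intervals between successive record minima, starting from $1$, so their lengths sum to $1$ almost surely. Let $T_\eps$ be the sum of the lengths of all marked pieces longer than $\eps$. Then $0\le T_\eps-F_\eps\uparrow1$ as $\eps\downarrow0$. By bounded convergence, it suffices to prove the claim for $T_\eps$.

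Label the gaps by finite binary words $v$. Let $J_\varnothing:=(0,1)$, and let the first point to fall in $J_v$ cut it into the marked piece $J_{v0}$ and the unmarked piece $J_{v1}$. Write $\ell_v$ for the length of $J_v$, and put $V_v:=\ell_{v0}/\ell_v$. The $V_v$ are independent and uniform on $(0,1)$. This follows by induction on word length: given a cut, the later points falling in the two pieces form independent i.i.d.\ uniform sequences in those pieces, and whether we mark left or right is decided before the cut is made. Consequently
\begin{equation}\label{eq:three}
\Exp\sum_v\ell_v^2=\sum_{d\ge0}(2/3)^d=3 .
\end{equation}
In particular, almost surely only finitely many $\ell_v$ exceed $\eps$.

For $x\in(0,1]$ and $u\in(0,1)$, set $m(x):=x\log^+(x/\eps)$ and
\[
f_\eps(x,u):=xu\ind{xu>\eps}+m(xu)+m(x(1-u))-m(x).
\]
This vanishes when $x\le\eps$. The $m$-terms telescope over the tree, leaving
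\begin{equation}\label{eq:telescope}
T_\eps-m(1)=\sum_vf_\eps(\ell_v,V_v).
\end{equation}
The function $f_\eps$ has three properties.
\begin{enumerate}[(a)]
\item $\int_0^1f_\eps(x,u)\ud u=0$. Indeed, for $x>\eps$,
\[
\int_0^1xu\ind{xu>\eps}\ud u=\frac{x^2-\eps^2}{2x},\qquad 2\int_0^1m(xu)\ud u=m(x)-\frac{x^2-\eps^2}{2x}.
\]
\item $|f_\eps(x,u)|\le x$. Indeed, $\log u\le\log^+(xu/\eps)-\log^+(x/\eps)\le0$, and similarly for $1-u$, so the three $m$-terms have sum in $[-x\log2,0]$.
\item $f_\eps(x,u)=xf(u)$ as soon as $\eps<x\min\{u,1-u\}$.
\end{enumerate}
Also $|f|\le1$ and $\int_0^1f=0$.

List the words in order of length. Then $\ell_v$ is a function of the variables that precede $V_v$, so by~(a) the terms in~\eqref{eq:telescope} are martingale differences. The same is true of the terms of
\begin{equation}\label{eq:Q}
Q:=\sum_v\ell_vf(V_v).
\end{equation}
By~(b) and~\eqref{eq:three}, both series converge in $L^2$ and have mean zero. By orthogonality,
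\[
\Exp\bigl[(\widetilde T_\eps-Q)^2\bigr]=\Exp\sum_v\bigl(f_\eps(\ell_v,V_v)-\ell_vf(V_v)\bigr)^2 .
\]
Each summand is at most $4\ell_v^2$, and by~(c) it vanishes for small $\eps$. So the right side tends to $0$ by dominated convergence. Finally, splitting~\eqref{eq:Q} according to the first letter of $v$ gives $Q=f(V_\varnothing)+V_\varnothing Q'+(1-V_\varnothing)Q''$, where $Q',Q''$ are copies of $Q$, independent of each other and of $V_\varnothing$. This is~\eqref{eq:fixed}, so $Q\sim\cQ$.
\end{proof}

\begin{remark}[Properties of $\cQ$]
The series~\eqref{eq:Q} shows that~\eqref{eq:fixed} has a solution with mean zero and finite variance. Let any such solution be given, with variance $\tau^2$. Iterating~\eqref{eq:fixed} $d$ times represents it as the sum of the terms of~\eqref{eq:Q} with $v$ of length less than $d$, plus a remainder with second moment $(2/3)^d\tau^2$. This proves uniqueness. If the solution were Gaussian, taking moment generating functions in~\eqref{eq:fixed} would give $\Exp\exp\{tf(U)-\tau^2t^2U(1-U)\}=1$ for all $t$. This fails for large $t$, since the event $\{U>1-t^{-2}\}$ alone contributes at least $t^{-2}\re^{t/2-\tau^2}$.
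\end{remark}

\subsection{Coupling along the sides}

For a side $\Gamma$ with inward unit normal $\boldsymbol{n}_\Gamma$, put
\[
\mu_\Gamma:=\max\{\be\cdot\boldsymbol{n}_\Gamma:\be\in\cC,\ \|\be\|=1\}.
\]
Call $\Gamma$ \emph{inward}, \emph{aligned} or \emph{outward} according as $\mu_\Gamma$ is positive, zero or negative. An aligned side is parallel to exactly one boundary ray of $\cC$. Conversely, an axis-parallel boundary ray is parallel to two sides, and as $0<\phi<\pi$, exactly one of them is aligned. So there are exactly $k$ aligned sides.

Let $u_\Gamma(\bx)\in[0,1]$ be the coordinate of $\bx$ along $\Gamma$. If $\Gamma$ is aligned, orient $u_\Gamma$ so that it decreases along the parallel ray. In that case, for $\bx,\by\in W$,
\begin{equation}\label{eq:cone}
\by\in\bx+\cC\iff h_\Gamma(\by)\le h_\Gamma(\bx)\ \text{ and }\ u_\Gamma(\bx)-u_\Gamma(\by)\ge\bigl(h_\Gamma(\bx)-h_\Gamma(\by)\bigr)\cot\phi .
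\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:long}(ii)]
Put $\delta:=\lambda^{-1/3}$, and take $\lambda$ so large that $w(1+|\cot\phi|)<\delta<\min\{\eps,1/2\}$. Let $R_\Gamma:=\{\bx\in W:h_\Gamma(\bx)\le w\}$ be the strip along $\Gamma$. Let $E$ be the event that the following three statements hold.
\begin{enumerate}[(E1)]
\item Every $\bx\in\cP$ with $h(\bx)>w$ has $D(\bx,\cP)\le\eps$.
\item For every side $\Gamma$, the $u_\Gamma$-coordinates of the points of $\cP\cap R_\Gamma$ lie in $(\delta,1-\delta)$, and no two are at a distance belonging to $[0,\delta]\cup[\eps-w,\eps]$.
\item For every inward side $\Gamma$, every $\bx\in\cP\cap R_\Gamma$ with $u_\Gamma(\bx)\in(\delta,1-\delta)$ has $D(\bx,\cP)\le\eps$.
\end{enumerate}
To see that $\Pr(E)\to1$, we use~\eqref{eq:mecke} to bound the expected number of offending points or pairs. For (E1) this is at most $\lambda\re^{-2c\eps\lambda w}\to0$, by Lemma~\ref{lem:triangle}. For (E2) it is $O(\lambda w\delta+(\lambda w)^2\delta)=O(\lambda^{-2/15})$. For (E3), the cone $\cC$ has a subcone, of some fixed angle $\beta>0$, along whose directions $h_\Gamma$ increases. At an offending point the corresponding sector of radius $\delta$ lies in $W$ and is empty, so the expected number is $O(\lambda\re^{-\beta\lambda\delta^2/2})\to0$.

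Suppose that $E$ occurs. By (E1), every edge longer than $\eps$ starts in a strip, and by (E2) no point lies in two strips. By (E2) and (E3), no such edge starts in the strip of an inward side. If $\Gamma$ is outward, edges starting in $R_\Gamma$ have length at most $w/|\mu_\Gamma|$, which is less than $\eps$ for large $\lambda$. Only the $k$ aligned sides remain.

For an aligned side $\Gamma$, list the points of $\cP\cap R_\Gamma$ as $\bx_1,\dots,\bx_M$ in order of increasing $h_\Gamma$. Put $U_i:=u_\Gamma(\bx_i)$, form the $H_i$ as in Definition~\ref{def:dlf}, and set
\[
S_\Gamma:=\sum_{i\le M}H_i\ind{H_i>\eps}.
\]
On $E$, the $U_i$ are more than $w|\cot\phi|$ apart. By~\eqref{eq:cone}, the other points of $\cP$ in $\bx_i+\cC$ are then exactly the $\bx_j$ with $j<i$ and $U_j<U_i$. Hence $H_i\le D(\bx_i,\cP)\le H_i+w$. Since $H_i\notin[\eps-w,\eps]$, we have $D(\bx_i,\cP)>\eps$ if and only if $H_i>\eps$. So on $E$ the edges longer than $\eps$ that start in $R_\Gamma$ have total length within $wM$ of $S_\Gamma$. As $\Exp[wM]=\lambda w^2\to0$,
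\begin{equation}\label{eq:approx}
L(\eps,\infty)-\sum_{\Gamma\text{ aligned}}S_\Gamma\to0\quad\text{in probability}.
\end{equation}

Given $M$, the $U_i$ are independent and uniform, and $M$ is Poisson with mean $\lambda w\to\infty$. Thus $S_\Gamma\tod F_\eps$. If $k=2$, the two aligned strips share a corner square of area $w^2$. In forming the second $S_\Gamma$, replace the process in this square by an independent copy. This preserves the law of that variable and makes it independent of the first. It changes its value with probability at most $2\lambda w^2\to0$, so~\eqref{eq:approx} still holds. For every $k$, therefore, $\sum_\Gamma S_\Gamma$ is independent of $\cP\cap\{h>w\}$, and both it and $L(\eps,\infty)$ converge in law to $\sum_{j\le k}F_\eps^{(j)}$.

It remains to centre. By Theorem~\ref{thm:mid}, $L(\eps,\infty)=L(\eps,\sqrt2\,]$ has bounded variance for $\lambda\ge1$. Since it converges in law, Chebyshev's inequality shows that its mean also stays bounded as $\lambda\to\infty$. It is thus bounded in $L^2$, hence uniformly integrable, and $\Exp L(\eps,\infty)\to k\Exp F_\eps$. We may therefore take $X_\lambda:=\sum_{\Gamma\text{ aligned}}(S_\Gamma-\Exp F_\eps)$.
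\end{proof}

\section{Asymptotic independence and the limit theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $K>1$, and put $a:=K\lambda^{-1/2}$ and $\eps:=1/K$. For $\lambda>K^4$ we have $a<\eps$, and
\[
\tL_\lambda=\tL(0,a]+\tL(a,\eps]+\tL(\eps,\infty).
\]
By Theorem~\ref{thm:mid}, the middle term has second moment at most $C/K$. By Theorems~\ref{thm:short}(i) and~\ref{thm:long}(ii), the sum of the other two differs from $G_\lambda+X_\lambda$ by a quantity that tends to $0$ in probability. The variables $G_\lambda$ and $X_\lambda$ are independent, because $w<a$. Hence, for every $t\in\R$,
\[
\limsup_{\lambda\to\infty}\Bigl|\Exp\re^{\ri t\tL_\lambda}-\re^{-\sigma_K^2t^2/2}\bigl(\Exp\re^{\ri t\tF_{1/K}}\bigr)^k\Bigr|\le\frac{C|t|}{\sqrt K}.
\]
Now let $K\to\infty$. By Theorems~\ref{thm:short}(ii) and~\ref{thm:long}(i),
\[
\lim_{\lambda\to\infty}\Exp\re^{\ri t\tL_\lambda}=\re^{-s_\phi^2t^2/2}\bigl(\Exp\re^{\ri tQ_1}\bigr)^k,
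\]
where $s_\phi\in(0,\infty)$ depends only on $\phi$. The right side is the characteristic function of $s_\phi Z+\sum_{j\le k}Q_j$, and L\'evy's continuity theorem completes the proof.
\end{proof}

\end{document}
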